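# Secret writing on dirty paper: the exact secrecy and secret-key capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secrecy capacity and the secret-key capacity of the degraded Gaussian wiretap channel with interference known non-causally to the transmitter were known in general only to within half a bit. We determine both exactly. More generally, we find the message–key capacity region of the MIMO channel with arbitrary Gaussian interference at both receivers, provided the eavesdropper's direct channel is no stronger than the legitimate one. The channel need not be degraded, and Gaussian signalling is optimal. The hypothesis is sharp: when it fails, there are interference gains and an input constraint for which a non-Gaussian scheme beats all Gaussian ones.

## 1. The problem and previous work

Logarithms are natural, and $|\cdot|$ applied to a matrix is the determinant. Consider the channel

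$$Y_i=HX_i+AS_i+N_i,\qquad Z_i=GX_i+BS_i+N_i',\qquad i=1,\dots,n. \tag{1}$$

The states $S_i\in\mathbb R^k$ and the noises are independent standard Gaussian vectors. Alice knows $S^n$ in advance and holds a uniform message $M$, independent of $S^n$. Using private randomness she produces an input $X^n$, a key $\kappa$ and a public message $F$.

The message and key take $\lceil e^{nR_M}\rceil$ and $\lceil e^{nR_K}\rceil$ values, and $F$ takes at most $e^{nR_p}$ values. The classical model has $R_p=0$. The input constraint is $\frac1n\sum_i\mathbb E X_iX_i^T\preceq P$ for some $P$ in a given nonempty compact set $\mathcal P$ of positive semidefinite matrices. This covers total-power, per-antenna and covariance constraints.

Write $W=(M,\kappa)$. The pair $(R_M,R_K)$ is *achievable* if Bob recovers $W$ from $(Y^n,F)$ with vanishing error probability while $H(W|Z^n,F)\ge n(R_M+R_K)-o(n)$. The capacity region is the closure of the achievable set. Its intercepts are the secrecy capacity $C_S$ and the key capacity $C_K$.

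The basic case is Costa's dirty-paper channel [2] with a degraded eavesdropper:

$$Y=X+\sqrt Q\,S+N,\qquad Z=\beta(X+\sqrt Q\,S)+N', \tag{2}$$

with power $P>0$, $Q>0$, $0\le\beta<1$ and $R_p=0$.

**Best previous results.**

- Mitrpant, Vinck and Luo [3] introduced (2). They and Chen and Vinck [4] showed that $\min\{I(V;Y)-I(V;S),\ I(V;Y)-I(V;Z)\}$ is achievable. At low power this reaches the trivial upper bound $\frac12\log(1+P)$.
- El-Halabi, Liu, Georghiades and Shamai [5] proved
$$C_S\le\max_{p(x|s)}\min\{I(X;Y|S),\ I(X,S;Y|Z)\}, \tag{3}$$
and determined $C_S$ for (2) to within half a bit.
- Khisti, Diggavi and Wornell [6] determined $C_K$ for (2) to within half a bit. Their upper bound is $\max_{p(x|s)}I(X,S;Y|Z)$.
- The best general inner bounds are the two-layer regions of Goldfeld, Cuff and Permuter [8] and Bunin et al. [9].
- Watanabe and Oohama [10] solved key agreement in the pure source model $H=G=0$. Prabhakaran, Eswaran and Ramchandran [7] solved a scalar Gaussian source-and-channel model in which Eve has no source observation. They left Gaussian optimality open when she has one.

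Exact results are also known for two different problems: with noiseless feedback [11], and with secrecy required against an eavesdropper who is given $S^n$ [12]. To our knowledge, the exact capacities of (2) have remained open.

## 2. New results

Let $T=(X,S)$ and $\Pi=[\,0\ \ I_k\,]$, so that $S=\Pi T$. Subscripts $XX$ and $SS$ denote diagonal blocks. Put

$$J_Y=[H\ A]^T[H\ A],\qquad J_Z=[G\ B]^T[G\ B],\qquad \Delta=J_Z-J_Y,$$

$$\mathcal K=\{K\succeq0:\ K_{SS}=I,\ K_{XX}\preceq P\text{ for some }P\in\mathcal P\}.$$

For $K\succeq 0$ let $E_K=K(I+J_YK)^{-1}$. This is $\operatorname{Cov}(T|Y)$ when $T\sim\mathcal N(0,K)$. For $0\preceq E\preceq E_K$ define

$$a(K,E)=\tfrac12\log|I+KJ_Y|+\tfrac12\log|E_{SS}|,$$

$$b(K,E)=\tfrac12\log\frac{|I+KJ_Y|}{|I+KJ_Z|}+\tfrac12\log|I+E\Delta|.$$

**Theorem 1.** Suppose $G^TG\preceq H^TH$. For all $A$, $B$, $\mathcal P$ and $R_p\ge0$, the capacity region of (1) is the set of nonnegative pairs satisfying

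$$R_M\le R_p+a(K,E),\qquad R_M+R_K\le b(K,E)$$

for some $K\in\mathcal K$ and $0\preceq E\preceq E_K$. A single auxiliary variable, jointly Gaussian with $(X,S)$, suffices.

The case $H=G=0$ contains the theorem of [10]. Adding output rows that depend only on $S$ answers the question of [7] whenever Eve's channel is no stronger than Bob's.

For (2) the region is explicit. For $\rho\in[-1,1]$ put

$$p=P(1-\rho^2),\qquad q=\sqrt Q+\rho\sqrt P,\qquad v=p+q^2.$$

For $R\le\frac12\log(1+p)$ put

$$\ell_\rho(R)=\frac1{1+p}\left[\frac{|q|e^{R}}{\sqrt{1+v}}-\sqrt{p\,(1+p-e^{2R})}\right]^+,$$

$$\varphi_\rho(R)=\frac12\log\frac{(1+v)\bigl(1-(1-\beta^2)\ell_\rho(R)^2\bigr)}{1+\beta^2v}.$$

**Corollary 2.** The capacity region of (2) is

$$\bigcup_{\rho}\Bigl\{(R_M,R_K)\ge0:\ R_M\le\tfrac12\log(1+p),\quad R_M+R_K\le\varphi_\rho(R_M)\Bigr\}.$$

Thus $C_K=\max_\rho\varphi_\rho(0)$, and $C_S$ is the largest $R$ with $R\le\varphi_\rho(R)$ for some $\rho$. The upper bound (3) is tight if and only if

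$$\beta^2\bigl((1+P)^2+Q(2+P)\bigr)\le Q, \tag{4}$$

which is the previously solved low-power regime. The upper bound of [6] on $C_K$ is never tight.

To state the sharpness result, take $R_p=0$. Let $R_{\rm Gauss}$ be the supremum of

$$\min\{I(U,V;Y)-I(U,V;S),\ I(V;Y|U)-I(V;Z|U)\}$$

over jointly Gaussian $(U,V,X,S)$. Time sharing is allowed, meaning that the two terms and the input constraint are each averaged. This is at least the Gaussian evaluation of the inner bounds of [8, 9].

**Theorem 3.** If $H\ne0$ and $G^TG\not\preceq H^TH$, there are $A$, $B$ and a covariance constraint for which $C_S>R_{\rm Gauss}$.

We do not determine the capacity when $G^TG\not\preceq H^TH$.

**Method.** Channel enhancement is due to Weingarten, Steinberg and Shamai [13] and was applied to wiretap channels in [14]. Banawan and Ulukus [1] carry it out under a *double-sided* matrix constraint. Ours has a similar form, with lower bound zero and a multiplier for each side.

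Here the constraint $0\preceq E\preceq E_K$ applies to Bob's error covariance after decoding. The optimal $E$ can be taken singular, so the lower constraint is active. The upper multiplier defines the enhanced receiver, scaled as in [10]. We then bound both rates of the enhanced channel through a single error covariance matrix.

## 3. Two matrix lemmas

Given $E\succeq0$, call a symmetric matrix $\Gamma$ *admissible for $E$* if $I+E^{1/2}\Gamma E^{1/2}\succ0$. In that case write

$$\Gamma^E=\Gamma(I+E\Gamma)^{-1}.$$

This symmetric matrix is the gradient of $E\mapsto\log|I+E\Gamma|$. It satisfies

$$I-E^{1/2}\Gamma^EE^{1/2}=(I+E^{1/2}\Gamma E^{1/2})^{-1}\succ0. \tag{5}$$

If $0\preceq E\preceq E_K$, then $J_Y^{1/2}EJ_Y^{1/2}\prec I$. Hence $-J_Y$ is admissible for $E$, and so is $\Delta\succeq-J_Y$.

**Lemma 4.**

(a) For admissible $\Gamma_1,\Gamma_2$, we have $\Gamma_1\preceq\Gamma_2$ if and only if $\Gamma_1^E\preceq\Gamma_2^E$.

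(b) If $\Gamma$ is admissible, $\Gamma_{XX}\preceq0$ and $E_{SS}\succ0$, then $\Gamma^E\preceq\Pi^TE_{SS}^{-1}\Pi$.

(c) If $E=CDC^T$ with $D\succ0$, then $\Gamma$ is admissible if and only if $D^{-1}+C^T\Gamma C\succ0$. In that case
$$\Gamma^ECD=\Gamma C(D^{-1}+C^T\Gamma C)^{-1},\qquad |I+E\Gamma|=|D|\,|D^{-1}+C^T\Gamma C|.$$

*Proof.* Minimizing a strictly convex quadratic and applying the Woodbury identity gives

$$x^T\Gamma^Ex=\min_u\ \bigl\{\|u\|^2+(x-E^{1/2}u)^T\Gamma(x-E^{1/2}u)\bigr\}.$$

This proves the forward implication of (a). For the reverse, apply the forward implication to $-\Gamma_2^E\preceq-\Gamma_1^E$. These matrices are admissible by (5), and $(-\Gamma^E)^E=-\Gamma$.

For (b), take $u=E^{1/2}\Pi^TE_{SS}^{-1}\Pi x$. Then $\Pi(x-E^{1/2}u)=0$, so the second term is nonpositive, while $\|u\|^2=x^T\Pi^TE_{SS}^{-1}\Pi x$.

For (c), the matrices $E^{1/2}\Gamma E^{1/2}$ and $D^{1/2}C^T\Gamma CD^{1/2}$ have the same nonzero eigenvalues. Also $(I+CDC^T\Gamma)^{-1}C=C(I+DC^T\Gamma C)^{-1}$. ∎

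The hypothesis of Theorem 1 is exactly $\Delta_{XX}\preceq0$. It will be used only through Lemma 4(b).

**Lemma 5.** Assume $\Delta_{XX}\preceq0$, $0\preceq E\preceq E_K$ and $D:=E_{SS}\succ0$. Put $C=E\Pi^TD^{-1}$ and $E^\circ=CDC^T$, so that $\Pi C=I$. Then

$$0\preceq E^\circ\preceq E,\qquad a(K,E^\circ)=a(K,E),\qquad b(K,E^\circ)\ge b(K,E).$$

If moreover $K_{SS}=I$, there is a jointly Gaussian pair $(V,T)$ with $T\sim\mathcal N(0,K)$ and

$$I(V;Y)-I(V;S)=a(K,E^\circ),\qquad I(V;Y)-I(V;Z)=b(K,E^\circ).$$

*Proof.* The matrix $E-E^\circ$ is a Schur complement. It is positive semidefinite and supported on the $XX$ block. So $a$ is constant along $E_t=E^\circ+t(E-E^\circ)$, and Lemma 4(b) gives

$$2\frac{d}{dt}b(K,E_t)=\operatorname{tr}\Delta^{E_t}(E-E^\circ)\le\operatorname{tr}\Pi^TD^{-1}\Pi(E-E^\circ)=0.$$

For the second part, let $\Omega=(D^{-1}-C^TJ_YC)^{-1}\succ0$ and $\Lambda=C\Omega C^T$. Then

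$$\Lambda(I+J_Y\Lambda)^{-1}=E^\circ\preceq K(I+J_YK)^{-1}.$$

Lemma 4(a), with $J_Y$ in the role of $E$, gives $\Lambda\preceq K$.

Set $T=V+C\xi$, where $V\sim\mathcal N(0,K-\Lambda)$ and $\xi\sim\mathcal N(0,\Omega)$ are independent. Then

$$2I(V;S)=-\log|\Omega|,\qquad 2I(V;Y)=\log\frac{|I+KJ_Y|\,|D|}{|\Omega|},$$

$$2I(V;Z)=\log\frac{|I+KJ_Z|}{|\Omega|\,|D^{-1}+C^T\Delta C|}.$$

Subtract and use Lemma 4(c). ∎

## 4. The converse

Let $U=(W,F)$ be any finite-valued pair jointly distributed with $T^n$. Assume that $S^n$ is i.i.d. standard Gaussian, that the noises are independent of $(U,T^n)$, and that $\frac1n\sum_i\mathbb ET_iT_i^T\preceq K$. Define

$$a_n=\tfrac1n\bigl[I(U;Y^n)-I(U;S^n)\bigr],\qquad b_n=\tfrac1n\bigl[I(W;Y^n|F)-I(W;Z^n|F)\bigr].$$

### 4.1 Two bounds through one error covariance

An output $\Phi T+N$ with standard Gaussian noise has *Gram matrix* $\Phi^T\Phi$. Any output with a smaller Gram matrix can be simulated from it by applying a contraction and adding independent noise.

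**Lemma 6.** Let $\tilde Y$ be an output with Gram matrix $\tilde J\succeq J_Y$. Put

$$\hat E_i=\mathbb E\operatorname{Cov}(T_i\mid U,\tilde Y^n),\qquad \hat E=\tfrac1n\textstyle\sum_i\hat E_i.$$

Then $\hat E_{SS}\succ0$ and

$$2a_n\le\log|I+K\tilde J|+\log|\hat E_{SS}|. \tag{6}$$

If also $\Theta:=\tilde J-J_Z\succeq0$, then $\Theta^{1/2}\hat E\,\Theta^{1/2}\prec I$ and

$$2b_n\le\log\frac{|I+K\tilde J|}{|I+KJ_Z|}+\log|I-\hat E\Theta|. \tag{7}$$

The proof of (6) follows the pattern of the state-estimation converse in [15]. Pairing an estimation bound with a Fisher-information bound is a device used in [16].

*Proof.* Data processing and the chain rule give

$$\begin{aligned}na_n&\le I(U;\tilde Y^n)-I(U;S^n)\\&=I(U,S^n;\tilde Y^n)-I(S^n;U,\tilde Y^n)\\&\le I(T^n;\tilde Y^n)-h(S^n)+h(S^n|U,\tilde Y^n).\end{aligned}$$

By Gaussian maximum entropy and concavity of $\log\det$, the first term is at most $\frac n2\log|I+K\tilde J|$. For the same reasons, the other two sum to at most $\frac n2\log|\hat E_{SS}|$. This proves (6). Since $a_n$ is finite, $\hat E_{SS}\succ0$.

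Outputs with equal Gram matrices simulate each other. So for (7) we may take $\tilde Y=(Z,O)$, where $O_i=\Theta^{1/2}T_i+N''_i$ with fresh standard Gaussian noise. Then

$$nb_n\le I(W;O^n|Z^n,F)\le h(O^n|Z^n)-h(O^n|U,Z^n). \tag{8}$$

Let $h_0=h(N''^n)$. Subtract from $O_i$ the linear estimate from $Z_i$ that is optimal for covariance $K$. Maximum entropy then gives

$$h(O^n|Z^n)\le h_0+\frac n2\log\frac{|I+K\tilde J|}{|I+KJ_Z|}. \tag{9}$$

Given $(U,Z^n)=\omega$, the vector $O^n$ has a smooth density whose score is $-\mathbb E[N''^n|O^n,\omega]$. Its Fisher information matrix $\mathcal J_\omega$ is positive definite by the Cramér–Rao inequality. The average over $\omega$ is

$$\mathcal J=I-\mathbb E\operatorname{Cov}(N''^n\mid U,Z^n,O^n).$$

The $i$th diagonal block of $\mathcal J$ is $I-\Theta^{1/2}\hat E_i\Theta^{1/2}$, which is therefore positive definite.

Stam's inequality states that a random vector $O$ with Fisher information matrix $\mathcal J(O)$ satisfies $h(O)\ge\frac12\log|2\pi e\,\mathcal J(O)^{-1}|$; see [17]. Apply it for each $\omega$. Then use Jensen's inequality, Fischer's determinant inequality, and Jensen's inequality again:

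$$h(O^n|U,Z^n)\ge h_0-\tfrac12\log|\mathcal J|\ge h_0-\tfrac n2\log|I-\hat E\Theta|.$$

Together with (8) and (9), this proves (7). ∎

When $\tilde Y=Y$, comparison with the linear estimator gives $\hat E\preceq E_K$. Hence

$$a_n\le a(K,E_K). \tag{10}$$

### 4.2 Enhancement under the double-sided constraint

**Proposition 7.** Assume $\Delta_{XX}\preceq0$ and $K\succ0$. For every $r<a_n$ there is a matrix $0\preceq E\preceq E_K$ with $a(K,E)\ge r$ and $b(K,E)\ge b_n$.

*Proof.*

**Step 1: optimality conditions.** Maximize $b(K,E)$ over the compact convex set

$$\{E:\ 0\preceq E\preceq E_K,\ a(K,E)\ge r\}.$$

By (10), $(1-\epsilon)E_K$ is strictly feasible for small $\epsilon>0$. By Lemma 5, we may choose a maximizer of the form $E=CDC^T$ with $\Pi C=I$ and $D\succ0$. Put $\Sigma=\Pi^TD^{-1}\Pi$.

This maximizer also maximizes the linearization of $b$ at $E$ over the same convex set. The linearized problem is convex and satisfies Slater's condition. So there are $\mu\ge0$ and $\Psi_0,\Psi_1\succeq0$ such that

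$$\Delta^E+\mu\Sigma+\Psi_0=\Psi_1, \tag{11}$$

$$\Psi_0E=0,\qquad (E_K-E)\Psi_1=0,\qquad \mu\bigl(a(K,E)-r\bigr)=0. \tag{12}$$

**Step 2: the enhanced receiver.** Let $\Psi=\Psi_1/(1+\mu)$. The matrix $E^{1/2}\Sigma E^{1/2}$ is an orthogonal projection. Also $E^{1/2}\Psi_0E^{1/2}=0$, and $E^{1/2}\Delta^EE^{1/2}\prec I$ by (5). So (11) gives $E^{1/2}\Psi E^{1/2}\prec I$, and we can define

$$L=\Psi(I-E\Psi)^{-1}=\Psi^{1/2}(I-\Psi^{1/2}E\Psi^{1/2})^{-1}\Psi^{1/2}\succeq0.$$

This matrix satisfies $L^E=\Psi$. By (11) and Lemma 4(b),

$$(1+\mu)(L^E-\Delta^E)=\mu(\Sigma-\Delta^E)+\Psi_0\succeq0.$$

Lemma 4(a) now gives $\Theta:=L-\Delta\succeq0$. Thus $\tilde J=J_Y+L$ dominates both $J_Y$ and $J_Z$. Lemma 6 yields

$$2(b_n+\mu a_n)\le(1+\mu)\log|I+K\tilde J|-\log|I+KJ_Z|+f(\hat E), \tag{13}$$

where

$$f(E')=\log|I-\Theta^{1/2}E'\Theta^{1/2}|+\mu\log|E'_{SS}|.$$

The function $f$ is concave on the convex set

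$$\mathcal D=\{E'\succeq0:\ E'_{SS}\succ0,\ \Theta^{1/2}E'\Theta^{1/2}\prec I\},$$

and $\hat E\in\mathcal D$.

**Step 3: the maximum of $f$.** Put

$$\tilde D=(D^{-1}+C^TLC)^{-1},\qquad D_Z=(D^{-1}+C^T\Delta C)^{-1},\qquad \tilde E=C\tilde DC^T.$$

Since $\tilde D^{-1}-C^T\Theta C=D_Z^{-1}\succ0$, we have $\tilde E\in\mathcal D$. We show that $\tilde E$ maximizes $f$.

Multiply (11) on the right by $CD=E\Pi^T$. By Lemma 4(c) and (12),

$$\Delta CD_Z+\mu\Pi^T=(1+\mu)LC\tilde D. \tag{14}$$

Multiplying (14) on the left by $C^T$ gives

$$I-D^{-1}D_Z+\mu I=(1+\mu)(I-D^{-1}\tilde D).$$

Hence $D_Z=(1+\mu)\tilde D$, and (14) becomes

$$\Theta CD_Z=\mu\Pi^T. \tag{15}$$

The gradient of $f$ at $\tilde E$ is

$$\Gamma=(-\Theta)^{\tilde E}+\mu\Pi^T\tilde D^{-1}\Pi.$$

By Lemma 4(c) and (15), $\Gamma C\tilde D=-\Theta CD_Z+\mu\Pi^T=0$. So $\Gamma C=0$.

Write any vector as $x=C\Pi x+x_0$, where $\Pi x_0=0$. Then

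$$x^T\Gamma x=x_0^T\Gamma x_0=x_0^T(-\Theta)^{\tilde E}x_0\le0$$

by Lemma 4(a). Thus $\Gamma\preceq0$ and $\Gamma\tilde E=0$. Concavity gives

$$f(\hat E)\le f(\tilde E)+\operatorname{tr}\Gamma(\hat E-\tilde E)\le f(\tilde E).$$

**Step 4: enhancement preserves the rates.** By (12), $(E_K-E)L=0$. Hence $\gamma:=|I+EL|$ equals $|I+E_KL|$. Using this and Lemma 4(c),

$$|I+K\tilde J|=\gamma\,|I+KJ_Y|,\qquad |\tilde D|=\frac{|D|}{\gamma},\qquad |I-\tilde E\Theta|=\frac{|\tilde D|}{|D_Z|}=\frac{|I+E\Delta|}{\gamma}.$$

Substitute these into (13), with $f(\hat E)$ replaced by $f(\tilde E)$. The factors $\gamma$ cancel, leaving

$$b_n+\mu a_n\le b(K,E)+\mu\,a(K,E)=b(K,E)+\mu r.$$

Since $r<a_n$ and $\mu\ge0$, we conclude that $b_n\le b(K,E)$. ∎

### 4.3 Converse of Theorem 1

For a sequence of codes achieving $(R_M,R_K)$, Fano's inequality gives $H(W|Y^n,F)=o(n)$. Since $M$ is independent of $S^n$,

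$$na_n=H(W,F|S^n)-H(W,F|Y^n)\ge n(R_M-R_p)-o(n).$$

By the secrecy requirement,

$$nb_n=H(W|Z^n,F)-H(W|Y^n,F)\ge n(R_M+R_K)-o(n).$$

The matrix $K_n=\frac1n\sum_i\mathbb ET_iT_i^T$ lies in $\mathcal K$. Apply Proposition 7 with $K=K_n+I/n$ and $r=a_n-1/n$, obtaining a matrix $E_n$.

By compactness, a subsequence of $(K_n+I/n,E_n)$ converges to some $(K,E)$ with $K\in\mathcal K$ and $0\preceq E\preceq E_K$. The function $b$ is continuous, and $a$ is continuous with values in $[-\infty,\infty)$. Therefore $a(K,E)\ge R_M-R_p$ and $b(K,E)\ge R_M+R_K$. ∎

## 5. Achievability

The following single-layer bound is essentially known [4, 6, 7, 9]. We include a proof by the random-binning method of [18], to cover continuous alphabets, the input constraint and the public link.

**Lemma 8.** Let $(V,X,S)$ have $S\sim\mathcal N(0,I)$ and $I(V;S)<\infty$. Suppose $X$ has a Gaussian marginal with $\mathbb EXX^T\preceq(1-\epsilon)P$ for some $P\in\mathcal P$ and $\epsilon>0$. Then, for any $H$ and $G$, every nonnegative pair with

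$$R_M<R_p+I(V;Y)-I(V;S),\qquad R_M+R_K<I(V;Y)-I(V;Z)$$

is achievable.

*Proof.* Quantize $V$ to a finite alphabet, finely enough to preserve both inequalities. Append to $V$ an independent uniform variable so that $H(V|Y)>R_p$. We can then choose $R_c>0$ with

$$R_M+R_c<H(V|S),\qquad R_M+R_K+R_p+R_c<H(V|Z),\qquad R_p+R_c>H(V|Y).$$

Take $n$ i.i.d. copies of $(V,X,S,Y,Z)$. Assign to each sequence $v^n$ independent uniform bin indices $(M,\kappa,F,F_c)$ at rates $(R_M,R_K,R_p,R_c)$.

We use the hashing and Slepian–Wolf lemmas for a finite source with arbitrary side information. Bin indices of total rate below the conditional entropy are nearly uniform and independent of the side information, in total variation. Bin indices of total rate above it determine the source, given the side information, with high probability. The errors are exponentially small by Chernoff's bound, since $-\log p(V|\cdot)$ has a finite moment generating function near zero.

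Hence some binning has the following properties, up to exponentially small error:

1. $(M,F_c)$ is uniform and independent of $S^n$.
2. $(M,\kappa,F,F_c)$ is uniform and independent of $Z^n$.
3. $V^n$ can be decoded from $(Y^n,F,F_c)$.

In the actual code, draw $(M,F_c)$ uniformly and independently of $S^n$. Alice samples $(V^n,X^n)$ from the conditional law given $(M,F_c,S^n)$ in the i.i.d. model, and reads off $\kappa$ and $F$. By property 1, the joint law is exponentially close in total variation to that of the i.i.d. model.

If $\frac1n\sum X_iX_i^T\not\preceq P$, Alice sends zero instead. This has exponentially small probability, because in the i.i.d. model $X$ is Gaussian, lies in the range of $P$, and has second moment at most $(1-\epsilon)P$.

By averaging, we can fix a value of $F_c$ for which two quantities are exponentially small. One is the decoding error. The other is the total variation distance $\delta$ of $W$ from being uniform and independent of $(Z^n,F)$. The entropy deficit of $W$ given $(Z^n,F)$ is then $O(n\delta+\delta\log(1/\delta))$, which tends to zero. ∎

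**Direct part of Theorem 1.** Take a nonzero pair in the stated region, with parameters $(K,E)$.

If $R_p+a(K,E)>0$, take $V$ from Lemma 5. Shrink the rates slightly, then scale $X$ down slightly, and apply Lemma 8.

Suppose instead that $R_p+a(K,E)=0$. If $a(K,E)<a(K,E_K)$, move $E$ slightly toward $E_K$. By concavity this strictly increases $a$, and it changes $b$ arbitrarily little. The previous case and closure then apply.

It remains to exclude $a(K,E)=a(K,E_K)=-R_p$. For Gaussian $T$ we have $a(K,E_K)=I(X;Y|S)\ge0$, so all these quantities vanish. The variable $V$ of Lemma 5 then satisfies $I(V;Y|S)=0$ and $I(V;Y)=I(V;S)$, and hence $I(V;S|Y)=0$. Thus $\mathbb E[V|S]=\mathbb E[V|S,Y]=\mathbb E[V|Y]$. Since $(S,Y)$ is a nonsingular Gaussian vector, these linear functions are zero. So $b(K,E)\le I(V;Y)=0$, contradicting the choice of a nonzero pair. ∎

## 6. Proof of Corollary 2

Write $X=cS+X'$, with $X'$ uncorrelated with $S$. Increasing the variance of $X'$ enlarges $E_K$, and increases both $a$ and $b$ for fixed $E$. So we may use full power, with $c=\rho\sqrt P$ and $\operatorname{Var}X'=p$.

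In the coordinates $(X+\sqrt Q\,S,\ S)$,

$$E_K=\frac1{1+v}\begin{pmatrix}v&q\\q&1+p\end{pmatrix}.$$

By Lemma 5, we may take $E=(\ell,s)^T(\ell,s)$ with $s>0$. Then

$$a=\tfrac12\log\bigl((1+v)s^2\bigr),\qquad b=\tfrac12\log\frac{(1+v)\bigl(1-(1-\beta^2)\ell^2\bigr)}{1+\beta^2v}.$$

The constraint $E\preceq E_K$ is equivalent to

$$e^{2a}\le1+p,\qquad \Bigl|\ell-\frac{q\,e^a}{(1+p)\sqrt{1+v}}\Bigr|\le\frac{\sqrt{p\,(1+p-e^{2a})}}{1+p}.$$

For a given $a$, the least feasible $|\ell|$ is $\ell_\rho(a)$, which is nondecreasing in $a$. This proves the formula for the region.

Now compare with the earlier upper bounds, evaluated under the physically degraded coupling. Put

$$f_1(\rho)=\tfrac12\log(1+p),\qquad f_2(\rho)=\tfrac12\log\frac{1+v}{1+\beta^2v}.$$

The function $f_2$ is strictly increasing. By Gaussian maximum entropy, (3) equals $\max_\rho\min\{f_1,f_2\}$, and the bound of [6] equals $f_2(1)$. The latter is not attained, because $\ell_1(0)>0$.

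If $f_1(0)\le f_2(0)$, then (3) equals $f_1(0)$. It is attained exactly when $\varphi_0(f_1(0))\ge f_1(0)$, which simplifies to (4).

If $f_1(0)>f_2(0)$, then (4) fails, because $\varphi_0\le f_2(0)$. The maximum in (3) occurs only at the $\rho\in(0,1)$ where $f_1=f_2$. Attaining it would require $\ell_\rho(f_1(\rho))=0$, which is impossible since $q>0$. ∎

## 7. Proof of Theorem 3

The set $\{x:\|Gx\|>\|Hx\|\}$ is nonempty and open, and $H\neq0$. So we can choose $x$ with $g:=\|Gx\|>\|Hx\|=1$. Take $k=1$, $\mathcal P=\{Pxx^T\}$, $A=\alpha Hx$ and $B=\sigma Gx/g$, with scalars $P,\alpha,\sigma$ to be chosen. The channel is then equivalent to the scalar channel

$$Y=X+\alpha S+N,\qquad Z=gX+\sigma S+N',\qquad \mathbb EX^2\le P.$$

Put $\theta=(g\alpha-\sigma)^2/(g^2-1)$, and suppose $\theta<1$.

**Gaussian schemes.** The $2\times2$ matrix $\Delta+\theta\Pi^T\Pi$ has upper-left entry $g^2-1>0$ and determinant zero. Hence $\Delta\succeq-\theta\Pi^T\Pi$. Let $\lambda=\theta/(1-\theta)$. Whenever $0\preceq E\preceq E_K$ we have $E_{SS}\le1$, so Lemma 4(a) gives

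$$\Delta^E\succeq-\frac{\theta}{1-\theta E_{SS}}\,\Pi^T\Pi\succeq-\lambda\,\Pi^T\Pi. \tag{16}$$

Let $(U,V,X,S)$ be jointly Gaussian with $K=\operatorname{Cov}T$. We may assume $I(U,V;S)<\infty$. Set

$$E=\operatorname{Cov}(T|U,V,Y),\qquad E'=\operatorname{Cov}(T|U,Y),\qquad d=\operatorname{Var}(S|Y)\le1.$$

Then $E\preceq E'\preceq E_K$. Integrating (16) along the segment from $E$ to $E'$ gives

$$2\bigl[I(V;Y|U)-I(V;Z|U)\bigr]=\log\frac{|I+E\Delta|}{|I+E'\Delta|}\le\lambda(d-E_{SS})\le\lambda\log\frac d{E_{SS}}.$$

We also have $d\operatorname{Var}Y=\operatorname{Var}(Y|S)\le1+\mathbb EX^2$. The argument for (6) therefore gives

$$2\bigl[I(U,V;Y)-I(U,V;S)\bigr]\le\log(E_{SS}\operatorname{Var}Y)\le\mathbb EX^2-\log\frac d{E_{SS}}.$$

Add $\lambda$ times the second bound to the first. The result is linear in the two rates and the power, so it survives time sharing. Hence $2(1+\lambda)R_{\rm Gauss}\le\lambda P$, that is,

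$$R_{\rm Gauss}\le\theta P/2. \tag{17}$$

**Modulating the state.** Let $V=\pm1$ be uniform and independent of $S$, and send $X=\sqrt P\,VS$. Then $X$ has a Gaussian marginal and $I(V;S)=0$.

Given $V$, each output is a centered Gaussian. After normalization its variance is $1+\eta V$, with

$$\eta_Y=\frac{2\alpha\sqrt P}{1+\alpha^2+P},\qquad \eta_Z=\frac{2g\sigma\sqrt P}{1+\sigma^2+g^2P}.$$

For such an output $y$, the posterior mean of $V$ is

$$t=\tanh\Bigl(\tfrac\eta2(y^2-1)+O\bigl(|\eta|^3(1+y^2)\bigr)\Bigr).$$

The mutual information is $\mathbb E[t^2/2+O(t^4)]=\eta^2/4+o(\eta^2)$. Apply Lemma 8 at power $(1-\epsilon)P$, let $P\to0$, and then let $\epsilon\to0$. This gives

$$\liminf_{P\to0}\frac{C_S}{P}\ge\frac{\alpha^2}{(1+\alpha^2)^2}-g^2\sigma^2. \tag{18}$$

Choose $\sigma=g\alpha/w$, where $w=g^4+(g^2-1)^2$. Since $w-1=2g^2(g^2-1)$,

$$g^2\sigma^2+\frac\theta2=\frac{g^4}{w}\,\alpha^2,\qquad\text{and}\qquad\frac{g^4}w<1.$$

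For sufficiently small $\alpha>0$, we therefore have $\theta<1$, and the right side of (18) exceeds $\theta/2$. By (17), $C_S>R_{\rm Gauss}$ for all sufficiently small $P>0$. ∎
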